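\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ab}{\mathbf a}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[Hilbert-Burch matrices and Białynicki-Birula cells]{Hilbert-Burch matrices and Białynicki-Birula cells via linear algebra over $\kk[y]$}
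\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oszer's theorem that Hilbert-Burch matrices provide a rational \'etale map to the Białynicki-Birula cell through any monomial ideal in the Hilbert scheme of points on $\A^2$, and an isomorphism when the fixed point is isolated. Finiteness and flatness of the family come from the determinant of one square matrix, and the tangent map is inverted by division with remainder. We use neither the Hilbert-Burch theorem nor the smoothness of the Hilbert scheme or of its cells. We also recover the parametrization conjectured by Homs and Winz and the description of formal deformations of an arbitrary ideal.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme $\Hilb^d(\A^2)$ parametrizes the ideals of colength $d$ in $\kk[x,y]$. The torus $\Gm^2$ acts on it with the monomial ideals as fixed points, and each cocharacter of the torus determines a collection of Białynicki-Birula cells. This note is about explicit coordinates on these cells.

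Ellingsrud and Str\o mme used the cells to find the Betti numbers of the Hilbert scheme \cite{ES1}. In \cite{ES2} they proposed to parametrize a cell by deforming the Hilbert-Burch matrix of a monomial ideal. Evain gave conditions under which their description is valid \cite{Evain}, and Huibregtse corrected their argument \cite{Hui05}. In the language of Gr\"obner bases, parametrizations were found by Conca and Valla for the lexicographic order \cite{CV}. For lex-segment ideals, Constantinescu treated a degree order \cite{Con} and Homs and Winz a local order \cite{HW1}. The last two authors conjectured a formula for all monomial ideals \cite[Conjecture 4.2]{HW2}. Oszer \cite{Osz} proved their conjecture by handling all cocharacters with a single matrix, which we now recall.

Let $E=(x^t,x^{t-1}y^{m_1},\dots,y^{m_t})$, where $0=m_0\le m_1\le\dots\le m_t$. Its colength is $d=\sum m_i$, which we assume positive. Put $d_i=m_i-m_{i-1}$. The \emph{spread-out matrix} of $E$ is the $(t+1)\times t$ matrix
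\begin{equation}\label{matrix}
\cM=\begin{pmatrix}
y^{d_1}&&&\\
-x&y^{d_2}&&\\
&-x&\ddots&\\
&&\ddots&y^{d_t}\\
&&&-x
\end{pmatrix}+(a_{i,j}),
\qquad a_{i,j}=\sum_{0\le k<d_{\min(i,j)}}a_{i,j,k}\,y^k,
\end{equation}
where $\ab=(a_{i,j,k})$ are independent variables. Its maximal minors generate an ideal $I_t(\cM)$, which defines a $\Gm^2$-equivariant family
\[
\pi\colon V(I_t(\cM))\longrightarrow B=\Spec\kk[\ab]
\]
of subschemes of the plane. The length of the fibres need not be constant near the origin, see Example~\ref{exm-jump}. The main theorem of \cite{Osz} says that one nevertheless obtains a map to the Hilbert scheme after restricting to a cell of $B$.

\begin{thmi}[Theorem~\ref{main}]
Let $\psi(s)=(s^\alpha,s^\beta)$ be a nontrivial cocharacter and let $B^+\subset B$ be its Białynicki-Birula cell. Over $B^+$ take the family defined by
\[
I_t(\cM)\quad\text{if }\beta\ge0,\qquad\qquad I_t(\cM)+(y^{tm_t})\quad\text{if }\beta<0.
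\]
It induces a $\Gm^2$-equivariant rational map $\phi^+$ from $B^+$ to the cell of $\Hilb^d(\A^2)$ centred at $[E]$. This map is defined and \'etale on a $\Gm^2$-stable neighbourhood of the origin. If $\psi$ fixes no other point of $B^+$, then $\phi^+$ is an isomorphism of $B^+$ onto the cell.
\end{thmi}

This combines \cite[Theorems 8.4 and 8.10, Lemma 8.6, Corollary 8.11]{Osz}. There, finiteness is controlled by the resultant of two minors. Flatness requires a separate argument with depth, the Hilbert-Burch theorem and the local criterion. The tangent map is constructed with Schaps' theorem, and its bijectivity rests on a computation of minors, a count of parameters and Fogarty's smoothness theorem \cite{Fog}. We replace these steps by two observations.
\begin{itemize}
\item The quotient by $I_t(\cM)$ is the cokernel of a \emph{square} matrix over $\kk[\ab][y]$. So the length of a fibre is the degree of one polynomial $\Delta(y)$, and finiteness and flatness follow together.
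\item The bounds on $\deg_y a_{i,j}$ in \eqref{matrix} are exactly the bounds on the remainders in a chain of divisions running along the diagonals of the matrix. These divisions invert the tangent map.
\end{itemize}
The conjecture of Homs and Winz follows as in \cite{Osz}, see Corollary~\ref{HW}. The same two observations describe the formal deformations of any ideal, see Theorems~\ref{formal} and~\ref{formal2}.

Several ideas are borrowed. The weight argument that we apply to $\Delta$, including the separation of the part supported on $y=0$, is the one that Oszer applies to his resultant. Passing from the tangent space to the whole cell by a contracting action is classical and is also the last step in \cite{Osz}. Normalizing syzygies by division in $\kk[y]$ is the method of \cite[Section 3]{CV} and of the reduction moves of \cite{Con}. We need it only to first order, where the two sides of the main diagonal do not interact.

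The note is organized as follows. Section~\ref{prelim} collects standard facts. Sections~\ref{HB} and~\ref{torus} record the relations among the minors and their degrees. We invert the tangent map in Section~\ref{tangent} and introduce $\Delta$ in Section~\ref{det}. The main theorem is proved in Section~\ref{BB}. Section~\ref{inf}, which that proof does not use, treats formal deformations.

\section{Preliminaries}\label{prelim}

Throughout, $\kk$ is any field, $R=\kk[x,y]$ and $H=\Hilb^d(\A^2)$. A function $h$ on a scheme with a torus action has degree $w$ if $h(\lambda\cdot p)=\lambda^wh(p)$. The torus $\Gm^2$ acts on $\A^2$ with $\deg x=(1,0)$ and $\deg y=(0,1)$, and on $H$ by moving subschemes.

Besides its universal property, we use two facts about $H$. First, $T_{[E]}H=\Hom_R(E,R/E)$: a first-order deformation $\tilde E\subset R[\varepsilon]$ corresponds to the homomorphism sending $e$ to the class of $g$ whenever $e+\varepsilon g\in\tilde E$ \cite[Proposition 2.3]{Har}. Second, for a monomial ideal $E$, the locus $H_E$ where the monomials outside $E$ form a basis of the quotient is a $\Gm^2$-stable affine open subscheme of finite type, and these loci cover $H$ \cite{Hai,Hui06}.

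Let $X$ be a scheme of finite type with a $\Gm$-action, covered by stable affine open sets. The equivariant morphisms $\A^1\to X$ are parametrized by a scheme $X^+$, functorial in $X$. Evaluation at $1$ and at $0$ gives maps $X^+\to X$ and $\lim\colon X^+\to X^{\Gm}$. If $\Spec C\subset X$ is open and stable, then the open part of $X^+$ with limit in $\Spec C$ is $\Spec C/(C_{<0})$; see \cite[\S1.3.4 and Lemma 1.4.7]{Dri}.

Fix a rational fixed point $p$, with ideal $\m\subset C$. The \emph{Białynicki-Birula cell centred at $p$} is the connected component of $X^+$ containing $p$. We write $X^{++}=\lim^{-1}(p)=\Spec C/(\m_{\le0})$. The ring of $X^{++}$ is \emph{positively graded}, meaning that it is zero in negative degrees and $\kk$ in degree zero. The affine description gives
\begin{equation}\label{weights}
T_pX^+=(T_pX)_{\ge0},\qquad T_pX^{++}=(T_pX)_{>0},\qquad T_pX^{\Gm}=(T_pX)_0 .
\end{equation}
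If $(T_pX)_0=0$, then $p$ is an isolated reduced point of $X^{\Gm}$, so the cell centred at $p$ is $X^{++}$.

The following form of the inverse function theorem does not assume that the target is smooth.

\begin{lem}\label{inverse}
Let $\phi\colon X\to Y$ be a morphism of $\kk$-schemes of finite type whose differential at a smooth rational point $p\in X$ is bijective.
\begin{enumerate}
\item The morphism $\phi$ is \'etale at $p$.
\item If $\phi$ comes from a homomorphism of positively graded rings, $X$ is an affine space and $p$ is its fixed point, then $\phi$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Lifting a basis of the cotangent space at $\phi(p)$, we get maps
\[
\kk[[z_1,\dots,z_n]]\to\widehat\cO_{Y,\phi(p)}\to\widehat\cO_{X,p}.
\]
The first is surjective. The composite is bijective, since it sends the $z_i$ to a regular system of parameters. So both maps are bijective, which proves (1). For (2), take homogeneous lifts and consider $\kk[z_1,\dots,z_n]\to\cO(Y)\to\cO(X)$. The first map and the composite are surjective by the graded Nakayama lemma. The composite is injective because $\dim X=n$, and we conclude as before.
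\end{proof}

\section{Hilbert-Burch matrices}\label{HB}

We fix $E$ and $\cM$ as in the introduction, and put $e_j=x^{t-j}y^{m_j}$ for $0\le j\le t$. Let $L\subset R$ consist of the polynomials of degree less than $t$ in $x$. Then $e_1,\dots,e_t$ is a $\kk[y]$-basis of $E\cap L$, and $E=Re_0\oplus(E\cap L)$. The relations
\begin{equation}\label{syz0}
xe_j=y^{d_j}e_{j-1}\qquad(1\le j\le t)
\end{equation}
generate all syzygies of the $e_j$. Indeed, they remove $x$ from the coefficients of $e_t,\dots,e_1$ in turn, and a syzygy of the resulting form is zero.

For $0\le j\le t$, let $f_j$ be $(-1)^{t-j}$ times the minor of $\cM$ that omits row $j+1$. At the origin of $B$ we have $f_j=e_j$. The variable $x$ occurs only in the $t$ entries just below the main diagonal, so
\begin{equation}\label{xdeg}
f_0-x^t,\ f_1,\ \dots,\ f_t\quad\text{have degree less than $t$ in $x$.}
\end{equation}
Append to $\cM$ a second copy of its $j$-th column and expand the vanishing determinant along it. This gives
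\begin{equation}\label{syz}
xf_j-y^{d_j}f_{j-1}=\sum_{i=1}^{t+1}a_{i,j}f_{i-1}\qquad(1\le j\le t).
\end{equation}

\section{Torus action}\label{torus}

The only other property of the minors that we need is homogeneity. As in \cite{Osz}, let $\Gm^2$ act on $B$ through the grading
\[
\deg a_{i,j,k}=(i-j,\ m_j-m_{i-1}-k).
\]
The $(i,j)$ entry of $\cM$ is then homogeneous of degree $(i,-m_{i-1})-(j,-m_j)$. This is a row weight minus a column weight, so all minors are homogeneous, and
\begin{equation}\label{degf}
\deg f_j=\deg e_j=(t-j,m_j).
\end{equation}

Given a cocharacter $\psi(s)=(s^\alpha,s^\beta)$, an element of degree $(u,v)$ has \emph{$\psi$-degree} $\alpha u+\beta v$. We apply the notation of Section~\ref{prelim} to the resulting $\Gm$-actions, with the fixed points $0\in B$ and $[E]\in H$. Thus $B^+$ is the linear subspace on which the variables of negative $\psi$-degree vanish. On $B^{++}$ the variables of $\psi$-degree zero vanish as well.

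\section{Tangent space}\label{tangent}

In this section we linearize the relations \eqref{syz}. We identify $T_0B$ with the space of $(t+1)\times t$ matrices $N=(n_{i,j})$ over $\kk[y]$ such that $\deg_yn_{i,j}<d_{\min(i,j)}$. The substitution $a_{i,j}=\varepsilon n_{i,j}$, where $\varepsilon^2=0$, turns $f_j$ into $e_j+\varepsilon g_j$. By \eqref{xdeg} and \eqref{syz} we have $g_j\in L$ and
\begin{equation}\label{lin}
xg_j-y^{d_j}g_{j-1}=\sum_{i=1}^{t+1}n_{i,j}e_{i-1}\qquad(1\le j\le t).
\end{equation}
The right-hand side lies in $E$, so $e_j\mapsto g_j$ respects the relations \eqref{syz0} modulo $E$ and defines a homomorphism $\tau(N)\colon E\to R/E$. The map $\tau$ is linear, and it is $\Gm^2$-equivariant by \eqref{degf}.

\begin{thm}\label{iso-tangent}
The map $\tau\colon T_0B\to\Hom_R(E,R/E)=T_{[E]}H$ is bijective.
\end{thm}
\begin{proof}
For a given $N$, the system \eqref{lin} has at most one solution $g\in L^{t+1}$. Indeed, the difference $h$ of two solutions satisfies $x^jh_j=y^{m_j}h_0$ for all $j$. Then $x^t$ divides $h_0\in L$, so $h_0=0$ and $h=0$.

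Fix $\theta\colon E\to R/E$ and choose representatives $g_j\in L$ of the classes $\theta(e_j)$. The left-hand side of \eqref{lin} lies in $E$ and has degree at most $t$ in $x$. Hence \eqref{lin} holds for a unique matrix $N(g)=(n_{i,j})$ over $\kk[y]$, which may violate the degree bounds. By the first paragraph, the preimages of $\theta$ under $\tau$ are exactly those matrices $N(g)$ that satisfy the bounds. We show that this happens for exactly one choice of representatives.

Any choice is obtained from the given one by adding $\sum_{i=1}^tq_{i,j}e_i$ to $g_j$, for $0\le j\le t$, with $q_{i,j}\in\kk[y]$. By \eqref{syz0}, this replaces $n_{i,j}$ with
\[
n'_{i,j}=n_{i,j}+y^{d_i}q_{i,j}-y^{d_j}q_{i-1,j-1},
\]
where the last term is absent for $i=1$ and the middle term is absent for $i=t+1$.
\begin{itemize}
\item Let $i\le j$. Once $q_{i-1,j-1}$ is known, division by $y^{d_i}$ gives a unique $q_{i,j}$ with $\deg_yn'_{i,j}<d_i$. Working down from the first row, we determine all $q_{i,j}$ with $1\le i\le j\le t$.
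\item Let $i>j$. Once $q_{i,j}$ is known, division by $y^{d_j}$ gives a unique $q_{i-1,j-1}$ with $\deg_yn'_{i,j}<d_j$. Working up from the last row, we determine all $q_{i,j}$ with $0\le j<i\le t$.
\end{itemize}
Each bound has been used once and each unknown has been determined once.
\end{proof}

\section{Determinant strategy}\label{det}

We turn to finiteness and flatness. The idea is to forget the action of $x$ and keep only that of $y$.

\begin{defi}
Using \eqref{xdeg}, write $f_j=\sum_{i=1}^tF_{i,j}x^{t-i}$ for $1\le j\le t$, with $F_{i,j}\in\kk[\ab][y]$. Let $F$ be the square matrix $(F_{i,j})$ and put
\[
\Delta=\det F=\sum_nc_ny^n,\qquad c_n\in\kk[\ab].
\]
\end{defi}

At the origin, $F$ is diagonal with entries $y^{m_1},\dots,y^{m_t}$. By \eqref{degf}, the entry $F_{i,j}$ is homogeneous of degree $(i-j,m_j)$, so $\Delta$ is homogeneous of degree $(0,d)$. Therefore
\begin{equation}\label{degc}
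\Delta|_{\ab=0}=y^d,\qquad \deg c_n=(0,d-n).
\end{equation}

\begin{lem}\label{coker}
For every $\kk[\ab]$-algebra $A$, the $A[y]$-module $A[x,y]/I_t(\cM)$ is the cokernel of $F\colon A[y]^t\to A[y]^t$. In particular $\Delta\in I_t(\cM)$.
\end{lem}
\begin{proof}
Since $f_0$ is monic of degree $t$ in $x$, the ring $A[x,y]/(f_0)$ is free over $A[y]$ with basis $x^{t-1},\dots,x,1$. In this ring, the $A[y]$-span of $f_1,\dots,f_t$ is closed under multiplication by $x$, by \eqref{syz}. So this span, which is the image of $F$, is the whole ideal generated by $f_1,\dots,f_t$. By Cramer's rule, $\Delta$ annihilates the cokernel.
\end{proof}

\begin{prop}\label{flat}
Let $A$ be a reduced $\kk[\ab]$-algebra. Suppose that $\Delta=PQ$ in $A[y]$, where $P$ is monic of degree $d$ and $(P,Q)=A[y]$.
\begin{enumerate}
\item The ideal $I_t(\cM)+(P)$ defines a finite flat family of degree $d$, hence a morphism $\Spec A\to H$.
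\item Let $p\in\Spec A$ be a rational point over $0\in B$. On every infinitesimal neighbourhood of $p$ this ideal equals $I_t(\cM)$. The differential of the morphism at $p$ is the composite $T_p\Spec A\to T_0B\xrightarrow{\tau}T_{[E]}H$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma~\ref{coker}, the quotient $M$ by this ideal is the cokernel of $F$ acting on $(A[y]/(P))^t$, so it is a finite $A$-module. Let $K$ be the residue field of a prime of $A$. Over $K[y]$, the Smith normal form gives $\coker F\cong\bigoplus K[y]/(h_i)$ with $\prod h_i=PQ$. As $P$ and $Q$ are coprime,
\[
\dim_K M\otimes_AK=\sum_i\deg\gcd(h_i,P)=\deg P=d .
\]
A finite module of constant fibre dimension over a reduced ring is locally free. Indeed, Nakayama's lemma gives locally a surjection $A^d\to M$, and the coordinates of a vector in its kernel lie in every prime.

(2) At $p$ we have $PQ=y^d$, so $Q=1$. On an infinitesimal neighbourhood of $p$ the polynomial $Q$ is therefore a unit, and $P=Q^{-1}\Delta\in I_t(\cM)$. The formula for the differential is now the definition of $\tau$.
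\end{proof}

\begin{exm}\label{exm-jump}
As in \cite[Example 6.2]{Osz}, take $E=(x^2,y^3)$ and keep only the parameters $a=a_{1,2,2}$ and $b=a_{2,1,2}$. Then
\[
\cM=\begin{pmatrix}y^3&ay^2\\-x+by^2&1\\0&-x\end{pmatrix},\qquad
F=\begin{pmatrix}y^3&ay^2\\0&y^3-aby^4\end{pmatrix},\qquad
\Delta=y^6(1-aby).
\]
For $ab\ne0$ the fibre of $\pi$ has length $7$ instead of $6$. The choice $P=y^6$ discards the extra point $(0,1/ab)$.
\end{exm}

\section{Białynicki-Birula decomposition}\label{BB}

It remains to factor $\Delta$ over $B^+$, and the degrees \eqref{degc} dictate how.

\begin{thm}\label{main}
Let $\psi(s)=(s^\alpha,s^\beta)$ be a nontrivial cocharacter. Let $U\subset B^+$ be the $\Gm^2$-stable neighbourhood of the origin on which $c_d$ is invertible.
\begin{enumerate}
\item The ideal $I_t(\cM)$ if $\beta\ge0$, or the ideal $I_t(\cM)+(y^{tm_t})$ if $\beta<0$, defines a $\Gm^2$-equivariant morphism $\phi^+$ from $U$ to the Białynicki-Birula cell of $H$ centred at $[E]$.
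\item The morphism $\phi^+$ is \'etale on a $\Gm^2$-stable neighbourhood of the origin.
\item It restricts to an isomorphism $B^{++}\to H^{++}$. If the origin is the only $\psi$-fixed point of $B^+$, then $U=B^+$ and $\phi^+$ is an isomorphism onto the cell.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The coefficient $c_n$ has $\psi$-degree $\beta(d-n)$, and functions of negative $\psi$-degree vanish on $B^+$. We apply Proposition~\ref{flat} to the domain $A=\cO(U)$ with the following factors.
\begin{itemize}
\item If $\beta>0$, then $c_n=0$ for $n>d$. Take $P=\Delta/c_d$ and $Q=c_d$.
\item If $\beta=0$, then each $c_n$ has $\psi$-degree zero, so on $B^+$ it involves only variables of $\psi$-degree zero. Since $\alpha\neq0$, these are the $a_{i,i,k}$. Setting the others to zero gives $f_j=x^{t-j}\prod_{i\le j}(y^{d_i}+a_{i,i})$, so $\Delta$ is monic of degree $d$. Take $P=\Delta$ and $Q=1$.
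\item If $\beta<0$, then $c_n=0$ for $n<d$. Take $P=y^d$ and $Q=c_d+c_{d+1}y+\cdots$, which is invertible modulo every power of $y$.
\end{itemize}
In each case $I_t(\cM)+(P)$ is the ideal in the statement. In the first two this holds because $\Delta\in I_t(\cM)$. In the third we use in addition that $tm_t\ge d$, which gives $(\Delta,y^{tm_t})=y^d(Q,y^{tm_t-d})=(y^d)$.

We obtain a morphism $U\to H$, which is $\Gm^2$-equivariant because the ideal is homogeneous. The ring $\cO(U)$ vanishes in negative $\psi$-degrees, so $U^+=U$ and the morphism factors through $H^+$. As $U$ is connected and the origin maps to $[E]$, it lands in the cell centred at $[E]$.

(2) By Proposition~\ref{flat}(2) and \eqref{weights}, the differential of $\phi^+$ at the origin is the part of $\tau$ of non-negative weight. It is bijective by Theorem~\ref{iso-tangent}. By Lemma~\ref{inverse}(1), the origin lies in the \'etale locus of $\phi^+$, which is open and $\Gm^2$-stable.

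(3) The function $c_d$ has degree zero, so it equals $1$ on $B^{++}$, and $B^{++}\subset U$. Since $\phi^+$ commutes with limits, it maps $B^{++}$ to $H^{++}$. The differential of this map at the origin is the part of $\tau$ of positive weight, so the map is an isomorphism by Lemma~\ref{inverse}(2). If the origin is the only fixed point, then the weight zero does not occur in $T_0B\cong T_{[E]}H$. In that case $B^{++}=B^+$ and $H^{++}$ is the whole cell.
\end{proof}

We now specialize to the local order of Homs and Winz. In this order monomials of smaller total degree are larger, and ties are won by the higher power of $x$. Let $\mathbf V(E)$ be the Gr\"obner cell of ideals of $\kk[[x,y]]$ with leading term ideal $E$. Put $u_{i,j}=m_j-m_{i-1}+i-j$. Let $\mathcal N\subset B$ be the space of matrices $(a_{i,j})$ in which $y^k$ occurs in $a_{i,j}$ only if
\[
u_{i,j}<k<d_i\quad(i\le j),\qquad\qquad u_{i,j}\le k<d_j\quad(i>j).
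\]

\begin{cor}[{\cite[Conjecture 4.2]{HW2}, first proved in \cite{Osz}}]\label{HW}
Taking the ideal generated in $\kk[[x,y]]$ by the maximal minors of $\cM$ gives an isomorphism $\mathcal N\to\mathbf V(E)$.
\end{cor}
\begin{proof}
Take $(\alpha,\beta)=(1-r,-r)$ with $r>d+t$. The $\psi$-degree of $a_{i,j,k}$ is $r(k-u_{i,j})+i-j$, so $B^{++}=\mathcal N$.

Both $\alpha$ and $\beta$ are negative, so an ideal that has a limit is supported at the origin and contains $(x,y)^d$. We may thus regard it as an ideal of $\kk[[x,y]]$. Modulo $(x,y)^d$, the limit of such an ideal is spanned by the terms of highest $\psi$-degree of its elements. The monomial $x^ky^l$ has $\psi$-degree $k-r(k+l)$, and for $k+l<d$ these numbers order the monomials as the local order does. Hence $\mathbf V(E)=H^{++}$, and this identification gives the Gr\"obner cell its scheme structure.

Finally, at each point of $B^{++}$ the factor $Q$ is a unit of $\kk[[x,y]]$, so $y^d=Q^{-1}\Delta$ already lies in the ideal of minors in that ring. The map in question is therefore the isomorphism of Theorem~\ref{main}(3).
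\end{proof}

\section{Infinitesimal deformations}\label{inf}

Over the whole of $B$ the polynomial $\Delta$ need not factor. It does so on an \'etale neighbourhood of the origin, by the standard construction behind Hensel's lemma. This recovers the results of \cite{Osz} on formal deformations.

Let $D=\deg_y\Delta$. Let $W$ be the affine scheme of triples $(b,P,Q)$ with $b\in B$ and $\Delta|_b=PQ$, where $P$ is monic of degree $d$, $\deg Q\le D-d$, and $P,Q$ are coprime. The differential of the multiplication map $(P,Q)\mapsto PQ$ is $(p,q)\mapsto pQ+Pq$, with $\deg p<d$. For coprime $P,Q$ it is injective, hence bijective, as both spaces have dimension $D+1$. By base change $W\to B$ is \'etale, and so $W$ is smooth.

Let $\Gm^2$ act on $W$ so that $P$ and $Q$ are homogeneous of degrees $(0,d)$ and $(0,0)$. The point $o=(0,y^d,1)$ is fixed. Proposition~\ref{flat} gives an equivariant morphism $\Phi\colon W\to H$.

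\begin{thm}[{cf.\ \cite[Theorem 5.5]{Osz}}]\label{formal}
The morphism $\Phi$ is \'etale on a $\Gm^2$-stable neighbourhood of $o$. The restrictions of $\pi$ to the infinitesimal neighbourhoods of $0\in B$ induce an isomorphism $\widehat\cO_{H,[E]}\cong\kk[[\ab]]$.
\end{thm}
\begin{proof}
We have $\widehat\cO_{W,o}=\kk[[\ab]]$. Both claims follow from Proposition~\ref{flat}(2), Theorem~\ref{iso-tangent} and Lemma~\ref{inverse}(1).
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 9.1]{Osz}}]\label{formal2}
Let $I\subset R$ be an ideal of colength $d$ whose $\Gm^2$-orbit has $[E]$ in its closure. There is a point $b\in B(\kk)$ such that $V(I)$ is open and closed in $\pi^{-1}(b)$, and the corresponding part of $\pi$ over the infinitesimal neighbourhoods of $b$ induces an isomorphism $\widehat\cO_{H,[I]}\cong\widehat\cO_{B,b}$.
\end{thm}
\begin{proof}
The stable open set $H_E$ meets the orbit, so it contains $[I]$. Choose finitely many homogeneous generators of $\cO(H_E)$ vanishing at $[E]$, and consider those that do not vanish at $[I]$. No nonempty product of them has degree zero, because such a product would be a nonzero constant on the closure of the orbit. So the convex hull of their degrees misses $0$, and some nontrivial cocharacter $\psi$ is positive on all these degrees. For this $\psi$ we have $[I]\in H^{++}$, and Theorem~\ref{main}(3) gives $b\in B^{++}(\kk)$ with $\phi^+(b)=[I]$.

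The factorization in the proof of Theorem~\ref{main} is an equivariant lift $\sigma\colon U\to W$ with $\Phi\circ\sigma=\phi^+$. The point $w=\sigma(b)$ has limit $o$, so it lies in every stable neighbourhood of $o$. Thus $\Phi$ is \'etale at $w$, and $\widehat\cO_{H,[I]}\cong\widehat\cO_{W,w}\cong\widehat\cO_{B,b}$. Since $PQ\in I_t(\cM)$ and $P,Q$ are coprime, the family defining $\Phi$ is open and closed in the pullback of $\pi$ to $W$.
\end{proof}

\begin{remark}
If $\beta\ge0$ for the cocharacter in this proof, then $V(I)$ is the entire fibre $\pi^{-1}(b)$. If $\beta<0$, it is the part of the fibre supported on $y=0$, which is also the family used in the proof of \cite[Theorem 9.1]{Osz}.
\end{remark}

\end{document}
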